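\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\makeatletter
\let\c@equation\c@theo
\makeatother
\renewcommand\theequation{\thetheo}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\AC}{\mathcal{A}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\LC}{\mathcal{L}}
\newcommand{\MC}{\mathcal{M}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\IG}{\mathfrak{I}}
\newcommand{\mG}{\mathfrak{m}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\Cact}{\mathrm{Cact}}
\newcommand{\ph}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\boite}[1]{\begin{center}\fbox{\parbox{0.88\textwidth}{#1}}\end{center}\medskip}

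\begin{document}

\title{Cells and cacti: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Losev and Bonnaf\'e that two commuting copies of the cactus group act on a weighted Coxeter group, compatibly with Kazhdan--Lusztig cells. The action is the limit at $v=\infty$ of left and right multiplication by certain isometries of the Hecke algebra. The Mathas--Lusztig theorem is obtained along the way, and only Lusztig's Conjectures P1 and P4 are needed, instead of P1, P4, P8 and P9.
\end{abstract}

\maketitle

Let $(W,S)$ be a Coxeter system of finite rank with a positive weight function $\ph$, and let $\HC$ be its Hecke algebra. The cactus group $\Cact_W$ has one generator $\tau_I$ for each $I\subset S$ such that the parabolic subgroup $W_I$ is finite and irreducible. For Weyl groups with equal parameters, Losev~\cite{losev} used wall-crossing functors to make $\Cact_W\times\Cact_W$ act on $W$ compatibly with cells. Bonnaf\'e~\cite{cacti} extended this to all $(W,S,\ph)$, assuming Conjectures P1, P4, P8 and P9 of~\cite[\S14.2]{lusztig} for the finite parabolic subgroups. His proof starts from the theorem of Mathas~\cite{mathas} and Lusztig~\cite{longest} on the longest element, develops an induction theory for ``cellular pairs'', and deduces the cactus relations from a commutation theorem for such pairs.

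The proof below uses none of these three results. We normalize $T_{w_I}$ to an involution $\sigma_I$. The $\sigma_I$ satisfy the cactus relations for formal reasons, and left and right multiplications commute by associativity. What remains is to see that $\sigma_I$ becomes a signed permutation at $v=\infty$, and this comes down to the fact that an integer vector of length $1$ is a coordinate vector up to sign.

Here is the statement. The notation is that of~\cite{cacti} and is recalled in Section~\ref{sec:notation}.

\bigskip

\noindent\textbf{\textit{Theorem.---}}
{\itshape Assume that P1 and P4 hold for $(W_I,I,\ph_I)$ whenever $W_I$ is finite and irreducible. Then $\Cact_W\times\Cact_W$ acts on $W$ in such a way that, for all $\tau\in\Cact_W$, the permutations $\tau^L$ and $\tau^R$ defined by $(\tau,1)$ and $(1,\tau)$ have the following properties.
\begin{itemize}
\item[(a)] $\tau^L$ permutes the left cells. There is a map $\eta_L^\tau:W\to\{\pm1\}$ such that, for every left cell $C$, the rule $c_w^L\mapsto\eta^\tau_{L,w}\,c^L_{\tau^L(w)}$ defines an isomorphism of left $\HC$-modules $\HC^L[C]\to\HC^L[\tau^L(C)]$.
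\item[(a$'$)] $\tau^R$ permutes the right cells. There is a map $\eta_R^\tau:W\to\{\pm1\}$ such that, for every right cell $C$, the rule $c_w^R\mapsto\eta^\tau_{R,w}\,c^R_{\tau^R(w)}$ defines an isomorphism of right $\HC$-modules $\HC^R[C]\to\HC^R[\tau^R(C)]$.
\item[(b)] $\tau^L(w)\sim_R w$ and $\tau^R(w)\sim_L w$ for all $w\in W$.
\item[(c)] The generators act by $\tau_I^L(xy)=x\lambda_I(y)$ and $\tau_I^R(yx^{-1})=\rho_I(y)x^{-1}$ for $x\in X_I$ and $y\in W_I$, where $\lambda_I$ and $\rho_I$ are the unique involutions of $W_I$ such that
\[
v^{\alpha_I(y)}C_yT_{w_I}\equiv\pm C_{\lambda_I(y)},\qquad
v^{\alpha_I(y)}T_{w_I}C_y\equiv\pm C_{\rho_I(y)}\mod \HC_I^{<_{LR}\,y}.
\]
\end{itemize}}

\bigskip

\noindent\textbf{\textit{Commentary.---}}
Statements (a), (a$'$) and (b) are the main theorem of~\cite{cacti}, under a weaker hypothesis. They do not determine the action, so we have added (c), which shows that our action is Bonnaf\'e's. It is therefore Losev's for Weyl groups with equal parameters~\cite[Corollary~5.4]{cacti}. The existence of $\lambda_I$ and $\rho_I$ is the Mathas--Lusztig theorem, and is part of what we prove. The hypothesis holds when $\ph$ is constant, by~\cite[\S15]{lusztig} and~\cite{EW}. Apart from the basic properties of the Kazhdan--Lusztig basis, we quote only the two classical facts (\ref{eq:inversion}) and (\ref{eq:reverse}), which involve no conjecture.

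\bigskip

\noindent\textbf{\textit{Earlier work.---}}
The elements $\sigma_I$ come from Drinfeld's unitarization trick~\cite{drinfeld,EHKR}, whose crystal limit was studied for quantum groups by Kamnitzer and Tingley~\cite{KT}. Following a suggestion of Etingof, Rouquier and White~\cite{RW} introduced them in Hecke algebras, proved the cactus relations for them, and conjectured that they recover the Losev--Bonnaf\'e action in the asymptotic algebra. The work closest to ours is the proof of this conjecture, under P1--P15, by Dos Santos and Parkinson~\cite{DP}. They construct $\sigma_I$ from the spectral projectors of $T_{w_I}^2$ and control its coefficients with the standard bilinear form, as we do. However, they take the Mathas--Lusztig theorem and Bonnaf\'e's formula~\cite[Corollary~4.10]{cacti} as inputs. Our contribution is to reverse this order: the bilinear form, together with a coarse filtration of $\HC$, produces the permutations and all their properties at once.

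Three other arguments are borrowed, and are given in full. Lemma~\ref{lem:geck} is part of Geck's induction theorem~\cite{geck}. The degree estimate and the determinant trick in Lemma~\ref{lem:twist} are Bonnaf\'e's \cite[Proposition~1.4]{two}, \cite[Remark~4.3]{cacti}. A sum of squares of integers, as in Theorem~\ref{theo:signed}, was used by Lusztig~\cite[Theorem~2.3]{longest}, with a different form built from the distinguished involutions.

\section{Notation}\label{sec:notation}

\boite{\textbf{Set-up.} \itshape Throughout, $(W,S)$ is a Coxeter system with $S$ finite and length function $\ell$, and $\AC$ is a totally ordered abelian group. The map $\ph:S\to\AC_{>0}$ takes equal values on conjugate generators. The ring $A=\bigoplus_{a\in\AC}\ZZ v^a$ is the group ring of $\AC$, with the involution $\overline{v^a}=v^{-a}$. The degree of an element of $A$ is its largest exponent ($\deg 0=-\infty$), and $A_{\le0}$, $A_{<0}$ consist of the elements of degree $\le0$, $<0$.}

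Note that if $b$ and $\overline b$ both lie in $A_{\le0}$, then $b\in\ZZ$.

\subsection{Cells}
The $A$-algebra $\HC$ has a basis $(T_w)_{w\in W}$, with $T_xT_y=T_{xy}$ when $\ell(xy)=\ell(x)+\ell(y)$, and $T_s^2=1+(v^{\ph(s)}-v^{-\ph(s)})T_s$ for $s\in S$. The bar involution extends to a ring automorphism of $\HC$ by $\overline{T_w}=T_{w^{-1}}^{-1}$, and $\overline{T_w}-T_w$ is a combination of the $T_x$ with $\ell(x)<\ell(w)$. The Kazhdan--Lusztig element $C_w=\sum_xp^*_{x,w}T_x$ is the unique bar-invariant element of $T_w+\sum_{\ell(x)<\ell(w)}A_{<0}T_x$. We write $C_xC_y=\sum_zh_{x,y,z}C_z$.

The preorder $\le_L$ (resp.\ $\le_R$) is generated by the relations $z\le_Ly$ (resp.\ $z\le_Rx$) for $h_{x,y,z}\neq0$, and $\le_{LR}$ is generated by both. The classes of the associated equivalence relations $\sim_L$, $\sim_R$, $\sim_{LR}$ are the left, right and two-sided cells. For a left cell $C$, the module $\HC^L[C]$ has basis $(c_w^L)_{w\in C}$, with $C_xc_y^L=\sum_{z\in C}h_{x,y,z}c_z^L$. Right cell modules $\HC^R[C]$ are defined symmetrically. The $A$-linear anti-automorphism $\flat:T_w\mapsto T_{w^{-1}}$ sends $C_w$ to $C_{w^{-1}}$, so it exchanges the left and right notions.

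\subsection{Parabolic subgroups}
For $I\subset S$, let $\HC_I\subset\HC$ be the Hecke algebra of $(W_I,I,\ph_I)$, where $\ph_I=\ph|_I$. Its Kazhdan--Lusztig basis is $(C_y)_{y\in W_I}$, and its preorders carry a superscript $I$. For $y\in W_I$, let $\HC_I^{<_{LR}\,y}$ be the span of the $C_z$ with $z\le^I_{LR}y$ and $z\not\sim^I_{LR}y$. Let $X_I$ be the set of shortest representatives of the cosets $xW_I$. Thus $T_xT_y=T_{xy}$ for $x\in X_I$ and $y\in W_I$.

Suppose that $W_I$ is finite, with longest element $w_I$, and put $\omega_I(y)=w_Iyw_I$. For $s\in I$ we have $T_sT_{sw_I}=T_{w_I}=T_{sw_I}T_{\omega_I(s)}$. Hence
\begin{equation}\label{eq:conj}
T_{w_I}^{-1}T_yT_{w_I}=T_{\omega_I(y)}\quad(y\in W_I),\qquad\text{and $T_{w_I}^2$ is central in $\HC_I$.}
\end{equation}
The two facts that we quote are the inversion formula and the reversal of the preorder by $w_I$:
\begin{gather}
T_{w_I}=\sum_{z\in W_I}(-1)^{\ell(w_Iz)}\,p^*_{1,w_Iz}\,C_z,\label{eq:inversion}\\
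x\le^I_{LR}y\iff w_Iy\le^I_{LR}w_Ix\qquad(x,y\in W_I).\label{eq:reverse}
\end{gather}
See~\cite[Proposition~11.4 and Corollary~11.7]{lusztig}. The proofs there are written for $\AC=\ZZ$ and hold for any $\AC$; see~\cite{book} for the general setting. For $z\in W_I$, put
\[
\ab_I(z)=\max_{x,y\in W_I}\deg h_{x,y,z}\qquad\text{and}\qquad\alpha_I(z)=\ab_I(w_Iz)-\ab_I(z).
\]
Since $\ab_I$ is invariant under inversion and under $\omega_I$, we have $\alpha_I(z^{-1})=\alpha_I(z)$. The two conjectures for $(W_I,I,\ph_I)$ read as follows.
\begin{itemize}
\item[\textbf{P1.}] $\deg p^*_{1,z}\le-\ab_I(z)$ for all $z\in W_I$.
\item[\textbf{P4.}] If $x\le^I_{LR}y$, then $\ab_I(x)\ge\ab_I(y)$.
\end{itemize}

\section{Preliminaries}

No conjecture is assumed in this section.

\subsection{The limit at $v=\infty$}
Extend $\deg$ to the fraction field $K$ of $A$, and put
\[
\OC=\{b\in K\mid\deg b\le0\},\qquad\mG=\{b\in K\mid\deg b<0\}.
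\]
Then $\OC/\mG=\QQ$. We give $K\HC=K\otimes_A\HC$ the symmetric bilinear form for which $(T_w)$ is orthonormal. Squares have positive leading coefficients, so $\deg\sum b_i^2=2\max\deg b_i$ for any finite family in $K$. Therefore
\[
\LC:=\{h\in K\HC\mid\langle h,h\rangle\in\OC\}=\bigoplus_{w\in W}\OC T_w=\bigoplus_{w\in W}\OC C_w.
\]
The elements $T_w$ and $C_w$ have the same image $e_w$ in the $\QQ$-vector space $V=\LC/\mG\LC$, and $(e_w)_{w\in W}$ is an orthonormal basis of $V$ for the induced form.

\begin{lem}\label{lem:isometry}
Let $u\in K\HC$ satisfy $u^\flat=u$ and $u^2=1$. Then left and right multiplication by $u$ preserve $\LC$ and induce isometries of $V$.
\end{lem}

\begin{proof}
Right multiplication by $T_s$ preserves each of the planes with basis $(T_w,T_{ws})$, where $\ell(ws)>\ell(w)$, and acts there by the symmetric matrix
\begin{equation}\label{eq:block}
\begin{pmatrix}0&1\\1&v^{\ph(s)}-v^{-\ph(s)}\end{pmatrix}.
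\end{equation}
So it is self-adjoint, and $\langle hk,h'\rangle=\langle h,h'k^\flat\rangle$ for all $h,h',k\in K\HC$. Thus $\langle hu,h'u\rangle=\langle h,h'\rangle$, which gives the claim on the right. The claim on the left follows by applying the isometry $\flat$.
\end{proof}

\subsection{Induced ideals}

\begin{lem}[Geck]\label{lem:geck}
Let $I\subset S$ and $E\subset W_I$. If $\IG=\bigoplus_{y\in E}AC_y$ is a left ideal of $\HC_I$, then $\HC\IG=\bigoplus_{w\in X_IE}AC_w$.
\end{lem}

\begin{proof}
For $x\in X_I$ and $y\in W_I$, put $G_{xy}=T_xC_y$. Like $C_w$, the element $G_w$ lies in $T_w+\sum_{\ell(u)<\ell(w)}A_{<0}T_u$. So $(G_w)$ is a basis of $\HC$, and
\[
C_w\in G_w+\sum_{\ell(u)<\ell(w)}A_{<0}G_u,\qquad
\overline{G_w}\in G_w+\sum_{\ell(u)<\ell(w)}AG_u.
\]
The ideal $\HC\IG=\bigoplus_{x\in X_I}T_x\IG$ is bar-stable and has basis $(G_w)_{w\in X_IE}$. For $w\in X_IE$, we can therefore write $C_w\equiv\sum_{u\notin X_IE}q_uG_u$ modulo $\HC\IG$, with $q_u\in A_{<0}$. If $u$ is a longest element with $q_u\ne0$, then $\overline{C_w}=C_w$ gives $\overline{q_u}=q_u$, which is absurd. Hence $C_w\in\HC\IG$, and these elements form a basis of $\HC\IG$ by unitriangularity.
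\end{proof}

\section{Action of the longest element}\label{sec:longest}

\boite{\textbf{Hypothesis.} \itshape In this section, $W_I$ is finite and $(W_I,I,\ph_I)$ satisfies P1 and P4. We abbreviate $T=T_{w_I}$ and $\alpha=\alpha_I$, and we extend $\alpha$ to $W$ by $\alpha(xy)=\alpha(y)$ for $x\in X_I$ and $y\in W_I$.}

\subsection{A filtration}
By P4 and (\ref{eq:reverse}),
\begin{equation}\label{eq:monotone}
x\le^I_{LR}y\implies\alpha(x)\le\alpha(y).
\end{equation}
So, for $a\in\AC$, the span $\IG_{\le a}$ (resp.\ $\IG_{<a}$) of the $C_y$ with $y\in W_I$ and $\alpha(y)\le a$ (resp.\ $\alpha(y)<a$) is a two-sided ideal of $\HC_I$.

\begin{lem}\label{lem:twist}
We have $\IG_{\le a}\,(T^2-v^{-2a})\subset\IG_{<a}$.
\end{lem}

\begin{proof}
All indices in this proof range over $W_I$. Define a matrix $\Lambda$ by $C_yT=\sum_x\Lambda_{x,y}C_x$. By (\ref{eq:inversion}),
\[
\Lambda_{x,y}=\sum_z\pm\,p^*_{1,w_Iz}\,h_{y,z,x}.
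\]
If $h_{y,z,x}\neq0$, then $x\le^I_{LR}z$, so $\deg p^*_{1,w_Iz}\le-\ab_I(w_Iz)\le-\ab_I(w_Ix)$ by P1, (\ref{eq:reverse}) and P4. Since $\deg h_{y,z,x}\le\ab_I(x)$, we get $\deg\Lambda_{x,y}\le-\alpha(x)$. In other words, if $D=\operatorname{diag}(v^{\alpha(x)})$, then $D\Lambda$ has entries in the ring $A_{\le0}$.

Now $\det D=1$ because $\alpha(w_Ix)=-\alpha(x)$, and $\det\Lambda=\pm1$ because (\ref{eq:block}) has determinant $-1$. So $(D\Lambda)^{-1}$ also has entries in $A_{\le0}$. This inverse is $\overline\Lambda D^{-1}$, since $\overline T=T^{-1}$. Consequently, when $\alpha(x)=\alpha(y)=a$, both $v^a\Lambda_{x,y}$ and its conjugate $v^{-a}\overline{\Lambda_{x,y}}$ lie in $A_{\le0}$, so they are the same integer. This says that $v^aT$ and $v^{-a}T^{-1}$ have the same right action on $\IG_{\le a}/\IG_{<a}$.
\end{proof}

By Lemma~\ref{lem:geck}, the $(\HC,\HC_I)$-bimodules $\MC_{\le a}=\HC\IG_{\le a}$ and $\MC_{<a}=\HC\IG_{<a}$ are spanned by the $C_w$, $w\in W$, with $\alpha(w)\le a$ and $\alpha(w)<a$ respectively. So the bimodule $\MC_a=\MC_{\le a}/\MC_{<a}$ inherits the bar involution, and the images $m_w$ of the $C_w$ with $\alpha(w)=a$ form a bar-invariant basis of it. By Lemma~\ref{lem:twist},
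\begin{equation}\label{eq:scalar}
T^2\text{ acts on the right of $\MC_a$ as the scalar $v^{-2a}$.}
\end{equation}

\subsection{A signed permutation}
Lemma~\ref{lem:twist} also gives $\prod_a(T^2-v^{-2a})=0$, where $a$ runs over the finitely many values of $\alpha$. Choose $f\in K[X]$ with $f(v^{-2a})=v^a$ for all these values, and put
\begin{equation}\label{eq:sigma}
\sigma_I=T\,f(T^2)\in K\HC_I.
\end{equation}
This element does not depend on the choice of $f$. It satisfies $\sigma_I^\flat=\sigma_I$, and $\sigma_I^2=1$ because $Xf(X)^2-1$ vanishes at each $v^{-2a}$. So Lemma~\ref{lem:isometry} applies to it.

\begin{theo}\label{theo:signed}
There are an involution $\lambda$ of $W$ preserving $\alpha$ and signs $(\eta_w)_{w\in W}$ such that, for all $w\in W$ and $a=\alpha(w)$,
\[
e_w\,\sigma_I=\eta_w\,e_{\lambda(w)}\ \text{ in $V$}\qquad\text{and}\qquad
m_w\,v^aT=\eta_w\,m_{\lambda(w)}\ \text{ in $\MC_a$.}
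\]
\end{theo}

\begin{proof}
Write $C_w\sigma_I=\sum_{\alpha(x)\le a}b_xC_x$. By Lemma~\ref{lem:isometry}, the $b_x$ lie in $\OC$, and their residues in $\QQ$ have squares summing to $1$.

By (\ref{eq:scalar}), $\sigma_I$ acts on $K\otimes_A\MC_a$ as $v^aT$, so
\[
\sum_{\alpha(x)=a}b_xm_x=m_w\,v^aT=m_w\,v^{-a}T^{-1}=\overline{m_w\,v^aT}.
\]
Thus the $b_x$ with $\alpha(x)=a$ lie in $A$ and are bar-invariant. Having degree $\le0$, they are integers. They are not all zero, since $T$ is invertible. As the squares of the residues sum to $1$, exactly one of these integers is nonzero and it equals $\pm1$, and every other $b_x$ lies in $\mG$. This gives both formulas, and $\lambda^2=1$ follows from $\sigma_I^2=1$.
\end{proof}

\subsection{Cellularity}

\begin{coro}\label{coro:cells}
The map $\lambda$ permutes the left cells of $W$. For each left cell $C$, the map $c_w^L\mapsto\eta_wc^L_{\lambda(w)}$ is an isomorphism of left $\HC$-modules $\HC^L[C]\to\HC^L[\lambda(C)]$.
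\end{coro}

\begin{proof}
Right multiplication by $v^aT$ on $\MC_a$ commutes with the left action of $C_x$. By Theorem~\ref{theo:signed}, this means that
\[
h_{x,\lambda(y),\lambda(z)}=\eta_y\eta_z\,h_{x,y,z}\qquad\text{whenever }\alpha(y)=\alpha(z).\tag{$*$}
\]
The $\MC_{\le a}$ are left ideals, so $\alpha$ is constant on left cells. Two elements of a left cell are joined, in both directions, by chains of nonzero structure constants inside that cell. By $(*)$, the map $\lambda$ carries these to chains of the same kind. So $\lambda$ preserves $\sim_L$ and, being an involution, it permutes the left cells. The last assertion is then $(*)$ for $y,z\in C$.
\end{proof}

\begin{coro}\label{coro:ML}
The map $\lambda$ preserves $W_I$. For $x\in X_I$ and $y\in W_I$, we have $\lambda(xy)=x\lambda(y)$, $\eta_{xy}=\eta_y$ and
\[
v^{\alpha(y)}C_yT\equiv\eta_yC_{\lambda(y)}\mod\HC_I^{<_{LR}\,y}.
\]
This congruence determines $\lambda(y)$ and $\eta_y$.
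\end{coro}

\begin{proof}
Since $T_y\sigma_I\in K\HC_I$, Theorem~\ref{theo:signed} shows that $\lambda(y)\in W_I$ and that $T_y\sigma_I\in\eta_yT_{\lambda(y)}+\sum_{z\in W_I}\mG T_z$. Multiplying on the left by $T_x$ gives $e_{xy}\sigma_I=\eta_ye_{x\lambda(y)}$.

Every $C_z$ occurring in $C_yT$ satisfies $z\le^I_Ry$. If $z\neq\lambda(y)$, then $\alpha(z)<\alpha(y)$ by Theorem~\ref{theo:signed}, so $z\not\sim^I_{LR}y$ by (\ref{eq:monotone}). This proves the congruence. Finally, $\lambda(y)\le_R^Iy$ for all $y\in W_I$ and $\lambda^2=1$, so $\lambda(y)\sim^I_Ry$. Hence $C_{\lambda(y)}\notin\HC_I^{<_{LR}\,y}$, which gives the uniqueness.
\end{proof}

\section{Action of the cactus group}

\boite{\textbf{Hypothesis.} \itshape From now on, P1 and P4 hold for all $(W_I,I,\ph_I)$ with $W_I$ finite and irreducible, and $I$, $J$ denote subsets of $S$ of this kind.}

The defining relations of $\Cact_W$ are:
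\begin{itemize}
\item[(C1)] $\tau_I^2=1$;
\item[(C2)] $\tau_I\tau_J=\tau_J\tau_I$ if $W_{I\cup J}=W_I\times W_J$;
\item[(C3)] $\tau_I\tau_J=\tau_J\tau_{\omega_J(I)}$ if $I\subset J$.
\end{itemize}
The next statement and its proof follow Rouquier and White~\cite{RW}.

\begin{prop}\label{prop:morphism}
There is a group homomorphism $\sigma:\Cact_W\to(K\HC)^\times$ with $\sigma(\tau_I)=\sigma_I$.
\end{prop}

\begin{proof}
We have seen (C1), and (C2) holds because $\HC_I$ and $\HC_J$ commute. For (C3), use one polynomial $f$ in (\ref{eq:sigma}) for all the generators. By (\ref{eq:conj}), $f(T_{w_J}^2)$ is central in $K\HC_J$, so $\sigma_J^{-1}T_{w_I}\sigma_J=T_{w_J}^{-1}T_{w_I}T_{w_J}=T_{w_{\omega_J(I)}}$. Hence $\sigma_J^{-1}\sigma_I\sigma_J=\sigma_{\omega_J(I)}$.
\end{proof}

\begin{proof}[Proof of the Theorem]
Let $\Cact_W\times\Cact_W$ act on $K\HC$ by
\[
(\tau_1,\tau_2)\cdot h=\sigma(\tau_2)\,h\,\sigma(\tau_1)^{-1}.
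\]
By Lemma~\ref{lem:isometry}, this induces an action on $V$. The generators $(\tau_I,1)$ permute the vectors $\pm e_w$ by Theorem~\ref{theo:signed}. So do the generators $(1,\tau_I)$, since $\flat$ exchanges the two factors and sends $e_w$ to $e_{w^{-1}}$. The whole group therefore acts by signed permutations, and we define the action on $W$ and the signs by
\begin{equation}\label{eq:action}
e_w\,\sigma(\tau)^{-1}=\eta^\tau_{L,w}\,e_{\tau^L(w)},\qquad
\sigma(\tau)\,e_w=\eta^\tau_{R,w}\,e_{\tau^R(w)}.
\end{equation}
The symmetry $\flat$ gives $\tau^R(w)=\tau^L(w^{-1})^{-1}$ and $\eta^\tau_{R,w}=\eta^\tau_{L,w^{-1}}$. So it is enough to prove the assertions about $\tau^L$.

(a) For a generator, this is Corollary~\ref{coro:cells}. The general case follows by composing isomorphisms, since $\eta^{\tau\tau'}_{L,w}=\eta^{\tau'}_{L,w}\,\eta^\tau_{L,\tau'^L(w)}$ by (\ref{eq:action}).

(b) The element $C_w\sigma(\tau)^{-1}$ lies in the right ideal $\bigoplus_{x\le_Rw}KC_x$, and its coefficient on $C_{\tau^L(w)}$ is nonzero by (\ref{eq:action}). So $\tau^L(w)\le_Rw$. The same argument for $\tau^{-1}$ and $\tau^L(w)$ gives the opposite inequality.

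(c) This is Corollary~\ref{coro:ML}, with $\lambda_I=\lambda|_{W_I}$. Applying $\flat$ gives the statement for $\rho_I(y)=\lambda_I(y^{-1})^{-1}$.
\end{proof}

\begin{rema}
In~\cite[\S5]{cacti}, the signs attached to $\tau$ are obtained from a word in the generators, and it is left open whether they depend on the word. They do not: by Corollary~\ref{coro:ML}, they are the signs in (\ref{eq:action}). Under P1--P15, this is also implicit in~\cite{DP}.
\end{rema}

\begin{exam}
Let $I=\{s\}$ and $q=v^{\ph(s)}$. Then $\alpha_I(1)=\ph(s)$ and $\alpha_I(s)=-\ph(s)$, and
\[
\sigma_I=\frac{2T_s-q+q^{-1}}{q+q^{-1}}.
\]
By (\ref{eq:block}), $e_w\sigma_I=e_w$ if $\ell(ws)<\ell(w)$, and $e_w\sigma_I=-e_w$ otherwise. So $\tau_I^L$ is the identity, and its signs record whether $s$ is a right descent.
\end{exam}

\end{document}
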